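# A short proof of the Van Assche–Wolfs approximation theorem for Euler's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Assche and Wolfs constructed rational approximations to $\gamma+\log x$ with error of order $\exp(-4x^{1/4}n^{3/4}+\cdots)$. We give a short proof of their theorem, for the same approximants and with the same error term. It needs only the residue theorem, classical properties of $\Gamma$, and the ratio of consecutive terms of one binomial sum. It also gives the constant in the asymptotics of the denominators. The same method proves their companion theorem on the Gompertz constant.

## 1. Introduction

Let $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$. For $0\le k\le n$ put

$$
a_k=\binom nk^2\binom{n+k}{k}\frac{x^k}{k!},
$$

and define

$$
Q_n(x)=\sum_{k=0}^n a_k,\qquad P_n(x)=\sum_{k=0}^n a_k\,(4H_k-2H_{n-k}-H_{n+k}).
$$

These polynomials have rational coefficients, and those of $Q_n$ are positive. The following is the main theorem of Van Assche and Wolfs [8, Theorem 1.2], with the constant in (b) made explicit.

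**Theorem 1.**

(a) The polynomials $n!\,Q_n$ and $n!\operatorname{lcm}(1,\dots,n)\,P_n$ belong to $\mathbb Z[x]$.

(b) For fixed $x>0$, as $n\to\infty$,

$$
Q_n(x)\sim \frac{e^{x/4}}{2(2\pi)^{3/2}x^{3/8}}\;n^{-9/8}\exp\Big(4x^{1/4}n^{3/4}-\tfrac12x^{1/2}n^{1/2}-\tfrac38x^{3/4}n^{1/4}\Big).
$$

(c) For fixed $x>0$, as $n\to\infty$,

$$
\Big|\gamma+\log x-\frac{P_n(x)}{Q_n(x)}\Big|=O\Big(\exp\big(-4x^{1/4}n^{3/4}+x^{1/2}n^{1/2}+\tfrac38x^{3/4}n^{1/4}\big)\Big).
$$

### Previous work

Aptekarev and his collaborators [1] found approximations to $\gamma$ with error of order $\exp(-2\sqrt{2n})$. Rivoal [7] reached $O(\exp(-\frac92n^{2/3}+\frac32n^{1/3}))$ and also treated $\gamma+\log x$. For each integer $a\ge2$, Kh. and T. Hessami Pilehrood [4] used the saddle point method to obtain approximations to $\gamma$ with error at most

$$
\exp\big(-a(1-\cos\tfrac{2\pi}a)\,n^{1-1/a}(1+o(1))\big).
$$

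For $a\ge5$ this is smaller than the bound in (c) at $x=1$, but it concerns different sequences. Recently Kalisch et al. [5] constructed infinitely many third-order recurrences that approximate $\gamma$.

The only earlier proof of Theorem 1 that I know is the original one. It obtains the approximants from mixed type multiple orthogonal polynomials, and its analytic part has four steps:

1. Zeilberger's algorithm produces a five-term recurrence in $n$, with coefficients of degree 8 when $x=1$.
2. Birkhoff–Trjitzinsky theory and computer algebra give the asymptotics of a basis of solutions.
3. Perron's formula for Laguerre polynomials shows that $Q_n$ is a dominant solution.
4. A modified saddle point method, with four saddle points expanded by computer, shows that the linear form has no dominant component.

### What is new

The proof below replaces these four steps by two direct estimates that can be checked by hand.

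The main new step is Lemma 2. The linear form is a contour integral, and on the line $\operatorname{Re}t=-\frac12$ the gamma factors of its integrand cancel in modulus until only one is left. The ratio $a_{k+1}/a_k$, read as a rational function of a complex variable, carries the resulting bound to the right of that line. It then suffices to integrate absolute values along three straight pieces. No phase, saddle point expansion or curve of steepest descent has to be computed.

The same ratio gives (b), by the classical method of summing around the largest term [2, Chapter 3].

The approximants, their integral representations and the arithmetic arguments come from [8]. Writing such a linear form as a sum of derivatives of a gamma quotient follows [3]. Everything needed from these papers is proved here.

### Notation

Fix $x>0$. In all estimates $n$ is large, and implied constants depend only on $x$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. Put

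$$
N=x^{1/4}n^{3/4},\qquad b=\frac{N^2}{4n}=\frac{\sqrt{nx}}4,\qquad \nu=n+\frac12 .
$$

Thus $N^4=xn^3$ and $N/n=4b/N$. The following orders of magnitude are used throughout.

- The quantities $b^2/N$, $N/b$ and $n/N$ are $\asymp n^{1/4}$. So they tend to infinity and are $o(\sqrt N)$.
- The quantities $N^2/n^2$, $b^2/N^2$ and $b/n$ are $O(1/b)$.

We need two classical facts about $\Gamma$, which follow from Euler's product and from Stirling's formula (see [6, (5.8.3) and §5.11]):

$$
\frac{\Gamma(a)^2}{|\Gamma(a+iy)|^2}=\prod_{j\ge0}\Big(1+\frac{y^2}{(a+j)^2}\Big)\qquad(a>0,\ y\in\mathbb R),\tag{1}
$$

$$
|\Gamma(z+a)|\asymp|z|^a\,|\Gamma(z)|\qquad(\operatorname{Re}z\ge0,\ |z|\ge2,\ -1\le a\le1).\tag{2}
$$

## 2. Integrality

Differentiate $(1+z)^{n+t}$ with respect to $t$ at $t=k$, and compute the coefficient of $z^n$ in two ways. This gives

$$
\binom{n+k}{k}(H_{n+k}-H_k)=\sum_{l=1}^n\frac{(-1)^{l-1}}{l}\binom{n+k}{n-l}.
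$$

Hence

$$
P_n(x)=\sum_{k=0}^n\binom nk^2\frac{x^k}{k!}\left[\binom{n+k}{k}(3H_k-2H_{n-k})+\sum_{l=1}^n\frac{(-1)^{l}}{l}\binom{n+k}{n-l}\right].
$$

The bracket becomes an integer after multiplication by $\operatorname{lcm}(1,\dots,n)$, and $k!$ divides $n!$. This proves (a). The formula also shows that $P_n$ and $Q_n$ are exactly the polynomials $F^{(I)}_{n;1}$ and $F^{(I)}_{n;2}$ of [8].

## 3. The linear form

We prove that

$$
R_n:=(\gamma+\log x)\,Q_n(x)-P_n(x)=O\big(N^{-3/2}e^{2b}\big).\tag{3}
$$

The function

$$
f(t)=\frac{n!\,x^t\,\Gamma(n+1+t)}{\Gamma(1+t)^4\,\Gamma(n+1-t)^2}
$$

is holomorphic for $\operatorname{Re}t>-1$ and has double zeros at the integers greater than $n$. For $0\le k\le n$ we have $f(k)=a_k$. Since $(\Gamma'/\Gamma)(j+1)=H_j-\gamma$, we also have

$$
f'(k)=a_k\,(\gamma+\log x+H_{n+k}-4H_k+2H_{n-k}).
$$

Thus $R_n=\sum_{k=0}^n f'(k)$. Near an integer $k$ we have $\pi^2/\sin^2\pi t=(t-k)^{-2}+O(1)$. So $R_n$ is the sum of the residues in $\operatorname{Re}t>-1$ of

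$$
g(t)=\frac{\pi^2f(t)}{\sin^2\pi t}=n!\,x^t\,\frac{\Gamma(-t)^2}{\Gamma(1+t)^2}\cdot\frac{\Gamma(n+1+t)}{\Gamma(n+1-t)^2}.\tag{4}
$$

The second equality is the reflection formula. The poles of $g$ in this half-plane are $0,1,\dots,n$, and

$$
\frac{g(t+1)}{g(t)}=r(t):=\frac{x\,(n+1+t)(n-t)^2}{(t+1)^4}.\tag{5}
$$

We use the coordinates $t=-\frac12+u+iy$ and write $G(u,y)=|g(t)|$. This is an even function of $y$.

**Lemma 2.** For all real $y$,

$$
G(0,y)\ll N^{-2}e^{y^2/(2n)}.\tag{6}
$$

There is a constant $C=C(x)$ such that, for all $u\ge0$ and $|v|\le b$,

$$
G(u,N+v)\ll N^{-2}e^{2b}\exp\Big(-\frac{4(u-b)v}{N}+\frac{Cu}{b}\Big).\tag{7}
$$

*Proof.* When $u=0$, the numbers $-t$ and $1+t$ are complex conjugates, and so are $n+1-t$ and $n+2+t$. Therefore (4) gives

$$
G(0,y)=\frac{n!}{\sqrt x\,|\nu+iy|\,|\Gamma(\nu+1+iy)|}.
$$

By (1) and the inequality $\sum_{j\ge0}(\nu+1+j)^{-2}\le1/n$, we have

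$$
|\Gamma(\nu+1+iy)|\ge\Gamma(\nu+1)\,e^{-y^2/(2n)}.
$$

Since $\Gamma(\nu+1)\asymp\sqrt n\,n!$ and $\sqrt x\,n^{3/2}=N^2$, this proves (6).

Now let $y=N+v$ with $|v|\le b$. For $0\le u\le1$, apply (2) to each gamma factor in (4). Two of the arguments have modulus $\asymp N$ and the other two have modulus $\asymp n$. Hence

$$
G(u,y)\asymp(xn^3/N^4)^u\,G(0,y)=G(0,y)\qquad(0\le u\le1).\tag{8}
$$

For any $u\ge0$ put $s=u+iy=t+\frac12$. Then $|\nu-s|\le|\nu+s|$, so

$$
|r(t)|=\frac{x\,|\nu+s|\,|\nu-s|^2}{|s+\frac12|^4}
\le\frac{x\,|\nu^2-s^2|^{3/2}}{|s|^4}
\le\frac{x\,(\nu^2+|s|^2)^{3/2}}{|s|^4}.
$$

The last expression decreases as $|s|$ grows, and $|s|\ge y$. So, uniformly in $u\ge0$,

$$
|r(t)|\le\frac{x\,(\nu^2+y^2)^{3/2}}{y^4}=\frac{N^4}{y^4}\big(1+O(1/b)\big)\le\exp\Big(-\frac{4v}N+\frac Cb\Big).
$$

Start from (8) and apply (5) $\lfloor u\rfloor$ times. The exponent above is bounded, so we may replace $\lfloor u\rfloor$ by $u$, and we get

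$$
G(u,y)\ll G(0,y)\exp\Big(-\frac{4uv}N+\frac{Cu}b\Big).
$$

Finally $y^2/(2n)=2b+4bv/N+O(1)$, so (7) follows from (6). ∎

*Proof of (3).* The product $(u-b)v$ in (7) suggests following the line $v=u-b$. We take the contour that is symmetric about the real axis and whose upper half is the polygonal path

$$
(u,y):\qquad(0,0)\ \to\ (0,N-b)\ \to\ (2b,N+b)\ \to\ (\infty,N+b).
$$

It surrounds the poles $0,\dots,n$. For fixed $n$ we have $r(t)\to0$ as $|t|\to\infty$. By (5), it follows that $G(u,y)\to0$ as $u\to\infty$, uniformly for $|y|\le N+b$. So the residue theorem applies, and $\pi|R_n|$ is at most the integral of $G$ along the path.

Up to the factor $O(N^{-2}e^{2b})$, the three pieces contribute as follows.

- **Vertical piece.** Use (6) and $y^2\le Ny$. The contribution is at most
$$e^{-2b}\int_0^Ne^{Ny/(2n)}\,dy\le 2n/N.$$

- **Diagonal piece.** Here $u-b=v$ and $u\le2b$. By (7), the contribution is
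$$\ll\int_{-\infty}^\infty e^{-4v^2/N}\,dv\ll\sqrt N.$$

- **Horizontal piece.** Here $v=b$ and $u-b\ge u/2$. The exponent in (7) is at most $-2ub/N+Cu/b$. This is at most $-ub/N$, because $b^2/N\to\infty$. The contribution is at most $N/b$.

All three are $O(\sqrt N)$, which proves (3). ∎

## 4. The denominator

Theorem 1 needs only the case $(p,q)=(2,1)$ of the next lemma. The other case has the same proof and is used in Section 5.

**Lemma 3.** Let $(p,q)$ be $(2,1)$ or $(1,2)$, and put $\sigma=q-p=\pm1$. Then

$$
\sum_{k=0}^n\binom nk^p\binom{n+k}k^q\frac{x^k}{k!}\ \sim\ \frac{1}{2(2\pi N)^{3/2}}\exp\Big(4N+2\sigma b-\frac{6b^2}N-\frac{\sigma x}4\Big).
$$

*Proof.* Call the terms $a_k$ again, and let $m=\lfloor N+\sigma b\rfloor$.

*Step 1: the sum is asymptotic to $a_m\sqrt{\pi N/2}$.* The ratio

$$
\frac{a_{k+1}}{a_k}=\frac{x\,(n-k)^p(n+k+1)^q}{(k+1)^4}
$$

decreases with $k$, so the sequence $(a_k)$ is unimodal. For $k=m+j$ with $|j|\le b$, the logarithm of this ratio is

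$$
-4\log\frac kN+\frac{\sigma k}n+O(1/b)=-\frac{4(k-N)}N+\frac{4\sigma b}N+O(1/b)=-\frac{4j}N+O(1/b).
$$

Adding these logarithms gives

$$
a_{m+j}/a_m=e^{-2j^2/N}\big(1+O(|j|/b)\big)\qquad(|j|\le b).
$$

Since $b/\sqrt N\to\infty$, the sum of these quotients is $(1+o(1))\sqrt{\pi N/2}+O(N/b)$, which is asymptotic to $\sqrt{\pi N/2}$.

At $j=\pm\lfloor b\rfloor$ the quotient is $O(e^{-2b^2/N})$. By unimodality the same bound holds for all $|j|>b$. Those quotients therefore add up to $O(ne^{-2b^2/N})=o(1)$.

*Step 2: the term $a_m$.* We have

$$
a_m=\frac{N^{4m}}{m!^4}\prod_{j=1}^m\Big(1-\frac{j-1}n\Big)^p\Big(1+\frac jn\Big)^q .
$$

Apply Stirling's formula to $m!$, and use

$$
\log\big((1-z)^p(1+z)^q\big)=\sigma z-\tfrac32z^2+\tfrac\sigma3z^3+O(z^4).
$$

Because $m/n$ and $m^5/n^4$ tend to $0$, we obtain

$$
a_m\sim\frac1{(2\pi N)^2}\exp\Big(4m\Big(1-\log\frac mN\Big)+\frac{\sigma m^2}{2n}-\frac{m^3}{2n^2}+\frac{\sigma m^4}{12n^3}\Big).
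$$

Now substitute $m=N+\sigma b+O(1)$. Use $b^2/n=x/16$, $b^3/N^2=x/64$, and

$$
(1+z)\big(1-\log(1+z)\big)=1-\tfrac12z^2+\tfrac16z^3+O(z^4).
$$

Up to $o(1)$, the four terms in the exponent are

$$
4N-\frac{2b^2}N+\frac{\sigma x}{96},\qquad
2\sigma b+\frac{4b^2}N+\frac{\sigma x}{32},\qquad
-\frac{8b^2}N-\frac{3\sigma x}8,\qquad
\frac{\sigma x}{12}.
$$

Their sum is $4N+2\sigma b-6b^2/N-\sigma x/4$. Together with Step 1, this proves the lemma. ∎

**End of the proof of Theorem 1.** We have

$$
N^{-3/2}=x^{-3/8}n^{-9/8},\qquad 2b=\tfrac12x^{1/2}n^{1/2},\qquad 6b^2/N=\tfrac38x^{3/4}n^{1/4}.
$$

So Lemma 3 with $\sigma=-1$ is statement (b). Dividing (3) by (b) gives

$$
|R_n|/Q_n(x)\ll\exp\big(-4N+4b+6b^2/N\big),
$$

which is (c). ∎

## 5. Complement: the Gompertz constant

This section is not needed for Theorem 1. It shows that the same method proves the second theorem of Van Assche and Wolfs [8, Theorem 1.3], again for their approximants.

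Let $E_1(x)=\int_1^\infty e^{-xt}\,dt/t$, so that $eE_1(1)$ is the Gompertz constant. Put

$$
Q_n^*(x)=\sum_{k=0}^n\binom nk\binom{n+k}k^2\frac{x^k}{k!}.
$$

Clearly $n!\,Q_n^*\in\mathbb Z[x]$.

**Theorem 4.** There are polynomials $P_n^*$ with $n!\,P_n^*\in\mathbb Z[x]$ such that, for every fixed $x>0$,

$$
\Big|e^xE_1(x)-\frac{P^*_n(x)}{Q^*_n(x)}\Big|=O\Big(\exp\big(-4x^{1/4}n^{3/4}-x^{1/2}n^{1/2}+\tfrac38x^{3/4}n^{1/4}\big)\Big).
$$

Moreover,

$$
Q^*_n(x)\sim \frac{e^{-x/4}}{2(2\pi)^{3/2}x^{3/8}}\;n^{-9/8}\exp\Big(4x^{1/4}n^{3/4}+\tfrac12x^{1/2}n^{1/2}-\tfrac38x^{3/4}n^{1/4}\Big).
$$

*Proof.* The formula for $Q_n^*$ is Lemma 3 with $\sigma=1$.

*The linear form (as in [8]).* Write $(s)_k=s(s+1)\cdots(s+k-1)$. The coefficient of $x^k$ in $n!\,Q_n^*$ is the integer $c_k=(n+k)!^2/\big(k!^4(n-k)!\big)$. Consider

$$
D(s)=\sum_{k=0}^nc_k\frac{(s)_k}{s+k}-\frac{(1-s)_n^2}{(s)_{n+1}}.
$$

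At $s=-k$ both terms have a simple pole with residue $(-1)^kk!\,c_k$, so $D$ is a polynomial. Its product with the monic polynomial $(s)_{n+1}$ lies in $\mathbb Z[s]$, so $D\in\mathbb Z[s]$. Hence $D(s)=\sum_k d_k\,(s)_k$ with integers $d_k$. Define $P_n^*(x)=\sum_kd_kx^k/n!$.

The Mellin transforms of $x^ke^{-x}$ and $x^kE_1(x)$ are $\Gamma(s)(s)_k$ and $\Gamma(s)(s)_k/(s+k)$. Mellin inversion therefore gives the absolutely convergent integral

$$
R_n^*:=Q_n^*(x)E_1(x)-P_n^*(x)e^{-x}=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}h(s)\,ds,
$$

where

$$
h(s)=\frac{\Gamma(s)\,(1-s)_n^2}{n!\,x^s\,(s)_{n+1}}=\frac1{n!\,x^s}\cdot\frac{\Gamma(s)^2}{\Gamma(1-s)^2}\cdot\frac{\Gamma(n+1-s)^2}{\Gamma(n+1+s)}.
$$

The function $h$ is holomorphic for $\operatorname{Re}s>0$. By Lemma 3, it suffices to prove $|R_n^*|\ll N^{-3/2}e^{-2b}$. Write $s=\frac12+u+iy$ and $K(u,y)=|h(s)|$. By symmetry we may take $y\ge0$.

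*The line $u=0$.* Conjugate factors cancel as before, and

$$
K(0,y)=\frac{|\Gamma(\nu+iy)|}{\sqrt x\,n!\,|\nu+iy|}\ll N^{-2}e^{-A(y)},\qquad A(y):=\log\frac{\Gamma(\nu)}{|\Gamma(\nu+iy)|}.
$$

By (1) and comparison with an integral,

$$
A'(y)=\sum_{j\ge0}\frac{y}{(\nu+j)^2+y^2}\ge\arctan\frac y\nu .
$$

Since $\arctan z\ge z-z^3/3$, we get $A(y)\ge2by^2/N^2-O(1)$ for $y\le2N$. For $y\ge N$ we have $A'(y)\ge N/(2n)$, and therefore

$$
K(0,y)\ll N^{-2}e^{-2b}\,e^{-(y-N)N/(2n)}\qquad(y\ge N).\tag{9}
$$

*Moving to the right.* Let $y\le2N$. For $0\le u\le1$ we have $|\Gamma(s)/\Gamma(1-s)|\ll N^{2u}$, by (2) if $y\ge2$ and by continuity otherwise. Applying (2) to the other factors of $h$ gives $K(u,y)\ll K(0,y)$ in this strip.

For $0\le u\le2b$ we have $|s|^2/N^2=y^2/N^2+O(1/b)$ and $|n-s|\ge n-O(b)$. Using $z\le e^{z-1}$, we find

$$
|h(s+1)|=\frac{|s|^4\,|h(s)|}{x\,|n-s|^2\,|n+1+s|}\le|h(s)|\exp\Big(2\Big(\frac{y^2}{N^2}-1\Big)+O(1/b)\Big).
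$$

Iterating at most $2b$ times gives

$$
K(u,y)\ll N^{-2}e^{-2b}\exp\Big(2(u-b)\Big(\frac{y^2}{N^2}-1\Big)\Big)\qquad(0\le u\le2b,\ y\le2N).\tag{10}
$$

*The contour.* By Cauchy's theorem we may replace the line of integration by the symmetric contour with upper half

$$
(u,y):\qquad(2b,0)\ \to\ (2b,N-b)\ \to\ (0,N+b)\ \to\ (0,\infty).
$$

On the first piece the exponent in (10) is at most $-2b(N-y)/N$. On the second piece $(u,y)=(b-v,N+v)$ with $|v|\le b$, and the exponent is at most $-2v^2/N$. On the third piece we use (9).

Up to the factor $N^{-2}e^{-2b}$, the three integrals are $O(N/b)$, $O(\sqrt N)$ and $O(n/N)$. Hence $|R_n^*|\ll N^{-3/2}e^{-2b}$, as required. ∎
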